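\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A multiscale approach to exceptional directions for box and packing dimensions of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\R{\mathbb{R}}
\newcommand\ubd{\overline{\dim}_{\rm B}}
\newcommand\pkd{\dim_{\rm P}}
\newcommand\hdd{\dim_{\rm H}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
\noindent Falconer used dimension profiles to bound the Hausdorff dimension of the set of subspaces onto which a set has a projection of unusually small upper box or packing dimension. We strengthen these bounds by using all scales of the projection together. For planar sets of dimension $t$, let $S$ be the best possible bound for the directions in which the projection has dimension at most $u$. Single-scale arguments give $S\le p=(2u-t)/(u-ut/2)$ and $S\le q=tu/(t-u+ut/2)$. We show that the true order is the product: $pq\le S\le\frac32pq$ throughout the range $t/2<u<2t/(2+t)$, with optimal constants. We also show that $S=p$ exactly when $2u\ge1+p$, and find $S$ to first order at both ends of the range. The results extend to every Grassmannian.
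\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Orthogonal projection can reduce the box and packing dimensions of a set in every direction at once \cite{Jar}. The reduction is governed by the dimension profiles of Falconer and Howroyd \cite{FH2,How}, which Falconer \cite{Fa} recast in terms of capacities. Throughout, $\dim$ stands for either $\ubd$ or $\pkd$, and $\dim^r$ for the corresponding profile, see Section \ref{caps}. Sets $E\subset\R^n$ are non-empty and Borel, and are bounded in the box dimension case. For $1\le m<n$, the projection $\pi_VE$ has dimension $\dim^mE$ for almost all $V$ in the Grassmannian $G(n,m)$. By \cite[Theorems 1.2 and 1.3]{Fa}, for $0\le s\le m$ and $0\le\gamma\le n-m$,
\begin{align}
\hdd\{V:\dim\pi_VE<\dim^sE\}&\le m(n-m-1)+s,\label{oldK}\\
\hdd\{V:\dim\pi_VE<\dim^{m+\gamma}E-\gamma\}&\le m(n-m)-\gamma.\label{oldF}
\end{align}

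For the Hausdorff dimension of planar projections, the optimal exceptional set estimate was found by Ren and Wang \cite{RW}. It says nothing directly about a set of which only the box or packing dimension is known, since such a set may have Hausdorff dimension zero. Orponen \cite{Orp} pointed out that the sharp bounds in this setting were unknown, and the recent survey \cite{Fa70} records \eqref{oldK} and \eqref{oldF} with the expectation that they are not optimal in general.

The proofs of \eqref{oldK} and \eqref{oldF} examine the projection at one scale at a time. However, the condition $\ubd\pi_VE\le u$ applies at all scales, and the direction set has to keep branching as the scale decreases. To exploit this, in Section \ref{branch} we encode a set and its projections by a Lipschitz function of two scales, on which the Ren--Wang theorem imposes an inequality at every point. A stopping argument for this function gives the upper bounds in Section \ref{proofs}, and these pass to packing dimension in Section \ref{packing}. Section \ref{examples} obtains lower bounds from perturbed lattices.

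\subsection{Main results on exceptional directions}

The first theorem applies to each profile with parameter less than $2$.

\begin{theo}\label{A}
Let $E\subset\R^n$, let $r>0$ and $\max\{1,r\}\le\lambda<2$, and suppose that $d=\dim^rE>0$. Then
$$\hdd\Big\{V:\dim\pi_VE<\frac d\lambda\Big\}\le m(n-m-1)+\min\bigg\{2-\lambda,\ \Big(\frac1r+\frac{\lambda-1}{(2-\lambda)d}\Big)^{-1}\bigg\}.$$
\end{theo}

The case $\lambda=1$ is \eqref{oldK} for $s\le1$. For $m=1$, the case $\lambda=r=1+\gamma$ strengthens \eqref{oldF}, since $d\le1+\gamma$ implies $d/(1+\gamma)\ge d-\gamma$. The term $2-\lambda$ is a single-scale bound, whose discretised counterpart is contained in a theorem of Orponen and Shmerkin \cite[Theorem 1.4]{OS}. The new feature is the second term.

More can be said in terms of $t=\dim^2E$, which is just $\dim E$ when $E$ is planar. Define $S=S(t,u)$ by
$$m(n-m-1)+S(t,u)=\sup_{E\subset\R^n,\ \dim^2E=t}\hdd\{V\in G(n,m):\dim\pi_VE\le u\}.$$
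Our statements about $S$ hold for all $n,m$ and both meanings of $\dim$, so we omit these from the notation. In the plane, at most one projection has dimension less than $t/2$, whereas all of them may have dimension $2t/(2+t)$, see \cite{Jar,Orp}. We therefore assume that
\begin{equation}\label{range}
0<t<2,\qquad \frac t2<u<\frac{2t}{2+t},
\end{equation}
and define $p,q\in(0,1)$ by
\begin{equation}\label{pq}
p=\frac{2u-t}{u(1-t/2)},\qquad q=\frac{tu}{t-u(1-t/2)}.
\end{equation}
Recall from \cite[Section 5]{Fa} that $\dim^rE\ge t/(1+(1/r-1/2)t)$ for $r\le2$. With \eqref{oldK} this gives the bound $S\le q$ of Falconer and Howroyd \cite{FH}. With the single-scale term in Theorem \ref{A} it gives $S\le p$.

\begin{theo}\label{B}
Assume \eqref{range} and let $\kappa=\min\{1,u(2-p)\}$. If $E\subset\R^n$ and $\dim^2E=t$, then
$$\hdd\{V\in G(n,m):\dim\pi_VE\le u\}\le m(n-m-1)+\frac{\kappa p}{1-p+\kappa p}.$$
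\end{theo}

The last fraction is always less than $q$, so the Falconer--Howroyd bound is sharp nowhere in the range \eqref{range}. The next theorem shows how close Theorem \ref{B} is to optimal.

\begin{theo}\label{C}
Assume \eqref{range} and let $K=\min\{\frac32,\,1+u(1-p)\}$. Then

\smallskip
\noindent$(i)$ $\ pq\le S\le Kpq\ $ and $\ K^{-1}(1-pq)\le 1-S\le 1-pq$;

\smallskip
\noindent$(ii)$ $\ S=p$ if and only if $2u\ge1+p$;

\smallskip
\noindent$(iii)$ for each fixed $t$,
$$\lim_{u\searrow t/2}\frac{S(t,u)}{2u-t}=\frac{4}{(2-t)\max\{1,t\}}.$$
\end{theo}

By (i), $S/(pq)\to1$ uniformly in $u$ as $t\to0$, and $(1-S)/(1-pq)\to1$ as $u\nearrow2t/(2+t)$. By (iii), $S/(pq)\to\frac32$ when $t=1$ and $u\searrow\frac12$. Thus neither constant in $pq\le S\le\frac32pq$ can be improved. For each $1<t<2$, part (ii) gives $S$ exactly on an interval of values of $u$. As a numerical illustration, for $t=0.5$ and $u=0.3$ the single-scale bounds are $p=0.444\ldots$ and $q=0.545\ldots$, while the theorems give $0.242<S<0.272$.

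We do not find the exact value of $S$ when $2u<1+p$. All our thresholds for $\dim\pi_VE$ are at most $1$, which is a restriction when $m\ge2$. Lower box dimension is not treated, since it gives control of the projection only along a sequence of scales.

\section{Capacities and branching functions}\label{branch}

In this section $E$ is a compact subset of $[0,1)^2$. We write $\pi_\theta w=w_1-\theta w_2$ for $w\in\R^2$, and $N_\delta$ for the covering number at scale $\delta$. For a set $\Omega$ of pairs $(w,\theta)$, let $\Omega_\theta=\{w:(w,\theta)\in\Omega\}$.

\subsection{Dimension profiles and the Ren--Wang theorem}\label{caps}

We recall the definitions from \cite{Fa}, which apply in any $\R^n$. Let $\phi^r_\delta(w)=\min\{1,(\delta/|w|)^r\}$, and let $1/C^r_\delta(E)$ be the least value of $\iint\phi_\delta^r(w-w')\,d\mu(w)d\mu(w')$ over probability measures $\mu$ on $\overline E$. Then
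$$\ubd^rE=\limsup_{\delta\to0}\frac{\log C^r_\delta(E)}{-\log\delta},$$
and $\pkd^rE$ is the infimum of $\sup_i\ubd^rE_i$ over countable covers of $E$ by compact sets $E_i$. By \cite[Lemma 2.1]{Fa}, the potential of a minimising measure $\mu$ equals $1/C_\delta^r(E)$ at $\mu$-almost all $w$. For such $w$,
\begin{equation}\label{equil}
\mu(B(w,3\delta^y))\le3^r\delta^{-r(1-y)}/C_\delta^r(E)\qquad(0\le y\le1).
\end{equation}

A non-empty family of dyadic squares or intervals of side $\Delta$ is a \emph{$(\Delta,t,C)$-set} if each dyadic square or interval of side $\rho\ge\Delta$ contains at most a proportion $C\rho^t$ of it. Put
$$\chi(s,t)=\min\{1,\ t,\ (s+t)/2\}\qquad(0<s\le1,\ 0<t\le2).$$
Ren and Wang \cite[Theorem 4.1]{RW} proved that for each $\epsilon>0$ there is $\eta>0$ such that the following holds for small dyadic $\Delta$. Suppose that each square of a $(\Delta,t,\Delta^{-\eta})$-set in $[0,1)^2$ meets $M$ dyadic $\Delta$-tubes whose slopes form a $(\Delta,s,\Delta^{-\eta})$-set. Then there are at least $M\Delta^{\epsilon-\chi(s,t)}$ tubes in all. Here a dyadic $\Delta$-tube is the union of the lines $\pi_\theta w=c$ with $(\theta,c)$ in a dyadic $\Delta$-square. We use the following standard consequence.

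\begin{lem}\label{RW}
Given $s,t$ and $\epsilon>0$, the following holds for some $\eta>0$ and all small dyadic $\Delta$. Let $\mu$ and $\nu$ be measures of mass at most $1$ on $[0,1)^2$ and $[0,1)$. Suppose that $\mu(Q)\le\Delta^{-\eta}\rho^t$ and $\nu(I)\le\Delta^{-\eta}\rho^s$ for dyadic squares $Q$ and intervals $I$ of side $\rho\ge\Delta$. If $(\mu\times\nu)(\Omega)\ge\Delta^\eta$, then $N_\Delta(\pi_\theta\Omega_\theta)\ge\Delta^{\epsilon-\chi(s,t)}$ for some $\theta$.
\end{lem}

\begin{proof}
By pigeonholing there are families $\mathcal P$ of $\Delta$-squares and $\mathcal I$ of $\Delta$-intervals, on which $\mu$ and $\nu$ are constant up to a factor $2$, whose product carries measure at least $\Delta^{2\eta}$ of $\Omega$. They are $(\Delta,t,\Delta^{-4\eta})$- and $(\Delta,s,\Delta^{-4\eta})$-sets respectively. In each $I\in\mathcal I$ choose $\theta_I$ so that $\Omega_{\theta_I}$ meets as many squares of $\mathcal P$ as possible. Then $Q\cap\Omega_{\theta_I}\ne\emptyset$ for at least a proportion $\frac14\Delta^{2\eta}$ of the pairs $(Q,I)$.

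Hence at least $\Delta^{3\eta}\#\mathcal P$ squares each belong to $M=\lceil\Delta^{3\eta}\#\mathcal I\rceil$ such pairs. To each of these pairs assign a tube with slopes in $I$ through a point of $Q\cap\Omega_{\theta_I}$. This uses $O(\sum_IN_\Delta(\pi_{\theta_I}\Omega_{\theta_I}))$ tubes. For small $\eta$, the result follows from the Ren--Wang theorem with $\epsilon/2$ in place of $\epsilon$.
\end{proof}

\subsection{Branching functions}

We describe $E$ by two functions. Roughly speaking, $\delta^{F(x,y)}$ is the mass of a typical $\delta^x\times\delta^y$ rectangle lying along the fibres of $\pi_\theta$, and $\delta^{\sigma(a)}$ is the mass of a typical interval of directions of length $\delta^a$. The use of limiting submodular branching functions of several scales, and the idea of reading incidence theorems as properties of such functions, come from Cohen, Pohoata and Zakharov \cite{CPZ}.

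Let $F(x,y)$ be defined for $0\le y\le x$ and $\sigma(a)$ for $a\ge0$. Write
$$f(x)=F(x,x),\qquad g(x)=F(x,0).$$
At a base point $(x,y)$, with $a=x-y$, define the increments
\begin{gather*}
T(z)=F(x+z,y)-F(x,y),\qquad B(z)=F(x+z,y+z)-F(x+z,y),\\
D(z)=\sigma(a+z)-\sigma(a).
\end{gather*}
We call $(F,\sigma)$ a \emph{branching pair with parameters $(r,d,s,u)$} if the following hold.
\begin{itemize}
\item[(B1)] $F$ and $\sigma$ vanish at the origin, and are non-decreasing and $1$-Lipschitz in each variable.
\item[(B2)] $F(x',y')-F(x,y')\le F(x',y)-F(x,y)$ whenever $y\le y'\le x\le x'$.
\item[(B3)] At any base point, if $s',t'>0$, and $D(z)\ge s'z$ and $T(z)+B(z)\ge t'z$ for $0\le z\le h$, then $T(h)\ge\chi(s',t')h$.
\item[(B4)] $\sigma(a)\ge sa$ and $g(x)\le ux$ for all $a,x\ge0$, and $f(y)>d-r(1-y)$ for $0\le y\le1$.
\end{itemize}
In particular, (B1) and (B2) give
\begin{equation}\label{Tg}
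T(z)\le g(x+z)-g(x)\le z.
\end{equation}

\begin{prop}\label{limit}
Let $0<r\le2$, $0<s<1$ and $0<d<\ubd^rE$. If $\hdd\{\theta\in[0,1):\ubd\pi_\theta E<u\}>s$, then there is a branching pair with parameters $(r,d,s,u)$.
\end{prop}

\begin{proof}
By countable stability and Frostman's lemma, there are a constant $C$ and a probability measure $\nu$ on $[0,1)$ such that $\nu(I)\le C|I|^s$ for all intervals $I$, and such that, for $\nu$-almost all $\theta$, $N_\rho(\pi_\theta E)\le C\rho^{-u}$ for all $\rho\le1$.

Choose $d'>d$ and a sequence $\delta=2^{-N}\to0$ with $C^r_\delta(E)\ge\delta^{-d'}$. Changing $\delta$ by a factor $\delta^{o(1)}$ changes the capacity by a factor $\delta^{o(1)}$, so we may arrange that each positive integer eventually divides $N$. Thus $\delta^x$ is eventually dyadic for each rational $x$. Let $\mu=\mu_\delta$ be a minimising measure.

Let $\mathcal R^\theta_{x,y}$ be the partition of $\R^2$ according to the dyadic $\delta^x$-interval containing $\pi_\theta w$ and the dyadic $\delta^y$-interval containing $w_2$. Write $\mathcal R^\theta_{x,y}(w)$ for the cell containing $w$, and $I_a(\theta)$ for the dyadic $\delta^a$-interval containing $\theta$. With $(w,\theta)$ distributed according to $\mu\times\nu$, the numbers
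\begin{equation}\label{rv}
\frac{\log\mu(\mathcal R^\theta_{x,y}(w))}{\log\delta},\qquad\frac{\log\nu(I_a(\theta))}{\log\delta}\qquad(x,y,a\text{ rational})
\end{equation}
form a random element of the compact space $[0,\infty]^{\mathbb N}$; coordinates whose scales are not yet dyadic are set to $0$. Pass to a subsequence along which the laws converge weakly, and let $(F,\sigma)$ be a point in the support of the limit law.

The values are finite, since cells of mass below $\delta^{x+y+1}$ and intervals of mass below $\delta^{a+1}$ have total mass $O(\delta)$. Given $\eta>0$ and finitely many coordinates, let $\Omega$ be the set of $(w,\theta)$ for which these coordinates of \eqref{rv} are within $\eta$ of those of $(F,\sigma)$. Then $(\mu\times\nu)(\Omega)\ge c$ for all small $\delta$, where $c>0$ does not depend on $\delta$.

Take a $\nu$-typical $\theta$ with $\mu(\Omega_\theta)\ge c$. For the chosen coordinates, the entropy of the normalised restriction of $\mu$ to $\Omega_\theta$ with respect to $\mathcal R_{x,y}^\theta$ is $(F(x,y)+O(\eta))\log(1/\delta)$. Increasing $x$ or $y$ by $h$ splits each cell into $\delta^{-h}$ parts, and conditioning reduces entropy. As $\eta$ is arbitrary, this gives (B1) and (B2) for $F$ at rational points, and the covering bound gives $g(x)\le ux$. Similarly $\sigma$ satisfies (B1), and $\sigma(a)\ge sa$. From \eqref{equil} we get $f(y)\ge d'-r(1-y)$. Extend $F$ and $\sigma$ by continuity.

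It remains to prove (B3). Let $\epsilon>0$ and let $\eta$ be small. At the cost of an error $\eta$ in the hypotheses and conclusion, we may take $x,y,h$ rational. Let $Z\subset[0,h]$ be a finite set of rationals containing $0$ and $h$, with gaps at most $\eta$. Define $\Omega$ using the coordinates $F(x+h,y)$, $F(x+z,y+z)$ and $\sigma(a+z)$, for $z\in Z$.

Choose a dyadic interval $I=[\theta_0,\theta_0+\delta^a)$ such that $\Omega$ has relative measure at least $c$ in $E\times I$. For $\theta\in I$ and $z\in Z$, each cell of $\mathcal R^\theta_{x+z,y+z}$ meets at most four cells of $\mathcal R^{\theta_0}_{x+z,y+z}$, and conversely. Hence
\begin{equation}\label{cell}
\mu(Q\cap\Omega_\theta)\le4\delta^{F(x+z,y+z)-\eta}\qquad(Q\in\mathcal R^{\theta_0}_{x+z,y+z}).
\end{equation}
Also $\Omega_\theta$ meets at most $4\delta^{-F(x,y)-\eta}$ cells of $\mathcal R^{\theta_0}_{x,y}$, so cells of mass less than $\delta^{F(x,y)+2\eta}$ carry at most $4\delta^\eta$ of its mass. There is therefore $R\in\mathcal R_{x,y}^{\theta_0}$ with $\mu(R)\ge\delta^{F(x,y)+2\eta}$ such that $\Omega$ has relative measure at least $c/2$ in $R\times I$.

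Let $\mu'$ and $\nu'$ be the normalised restrictions to $R$ and $I$. Remove from $\mu'$ the points $w$ with $\nu'\{\theta:w\in\Omega_\theta\}<c/4$, and then remove from $\nu'$ those $\theta$ with $\mu(\Omega_\theta)=0$. We still have $(\mu'\times\nu')(\Omega)\ge c/4$. Integrating \eqref{cell} over $\theta$ gives $\mu'(Q)\le\delta^{t'z-O(\eta)}$. Also $\nu'(J)\le\delta^{s'z-O(\eta)}$ for dyadic $J$ of length $\delta^{a+z}$.

The change of variables
$$w\mapsto(\delta^{-x}\pi_{\theta_0}w,\ \delta^{-y}w_2),\qquad\theta\mapsto\theta'=\delta^{-a}(\theta-\theta_0)$$
takes $R$ to a unit square and the cells $Q$ to dyadic $\delta^z$-squares, and turns $\delta^{-x}\pi_\theta$ into $\pi_{\theta'}$. For small $\eta$, Lemma \ref{RW} with $\Delta=\delta^h$ gives $\theta\in I$ with
$$N_{\delta^{x+h}}\big(\pi_\theta(R\cap\Omega_\theta)\big)\ge\delta^{h(\epsilon-\chi(s',t'))}.$$
On the other hand, $R\cap\Omega_\theta$ lies in at most four cells of $\mathcal R^\theta_{x,y}$, each of mass at most $\delta^{F(x,y)-\eta}$. Every cell of $\mathcal R^\theta_{x+h,y}$ meeting it has mass at least $\delta^{F(x+h,y)+\eta}$. So the covering number is at most $4\delta^{-T(h)-2\eta}$. Letting $\delta$, $\eta$ and $\epsilon$ tend to $0$ in turn gives (B3).
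\end{proof}

\subsection{Properties of branching pairs}

Fix a branching pair with parameters $(r,d,s,u)$. The first lemma resembles Mann's theorem on the density of a sumset.

\begin{lem}\label{mann}
Let $0\le p\le1$ and $\epsilon>0$. If, at some base point,
$$D(z)\ge pT(z)+\epsilon z\quad\text{and}\quad B(z)\ge(1-p)T(z)+\epsilon z\qquad(0<z\le h),$$
then $T(h)=h$.
\end{lem}

\begin{proof}
Let $c=\inf_{0<z\le h}T(z)/z$. Apply (B3) on each $[0,z]$ with $s'=pc+\epsilon$ and $t'=(2-p)c+\epsilon$. This gives $c\ge\min\{1,c+\epsilon\}$, so $c=1$.
\end{proof}

Parts (a) and (b) of the next lemma are local counterparts of \eqref{oldK} and \eqref{oldF}.

\begin{lem}\label{local}
{\rm(a)} Given $(x,y)$, let $y'$ be the largest number in $[y,x]$ with $F(x,y')=F(x,y)$. Then
$$F(x,y)\ge F(x_0,y')+\sigma(x-y')-\sigma(x_0-y')\qquad(y'\le x_0\le x).$$

{\rm(b)} For almost all $x$ with $g'(x)<1$,
$$F(x,y)\ge f(x)-(x-y)+\sigma(x-y)\qquad(0\le y\le x).$$

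{\rm(c)} $f(1)\le2g(1)$.
\end{lem}

\begin{proof}
For almost all $(x,y)$, $F$ is differentiable at $(x,y)$ and $\sigma$ at $x-y$. Suppose that at such a point $F_y>0$, $\sigma'>0$ and $F_x<F_y+\sigma'$. Then Lemma \ref{mann} applies with $p=\sigma'/(F_y+\sigma')$ and small $\epsilon$ and $h$, so $F_x=1$. Consequently, almost everywhere,
\begin{equation}\label{ae}
F_y>0\ \Rightarrow\ F_x\ge\sigma',\qquad\quad F_x<1\ \Rightarrow\ F_y+\sigma'\le1.
\end{equation}

(a) We may assume $y'<x$. Each right neighbourhood of $y'$ contains a set of $v$ of positive measure at which $F(x,\cdot)$ has positive derivative. For almost all such $v$, (B2) gives $F_y(\xi,v)>0$ for almost all $\xi\in(v,x)$, and so $F_x(\xi,v)\ge\sigma'(\xi-v)$ by \eqref{ae}. Integrate from $\max\{x_0,v\}$ to $x$ and let $v\searrow y'$.

(b) By \eqref{Tg}, $F_x(x,y)\le g'(x)$. Now integrate the second conclusion of \eqref{ae} with respect to $y$.

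(c) Let $0<\epsilon<s$, and let $x$ be the largest number in $[0,1]$ with $f(x)\le2g(x)+\epsilon x$. Suppose that $h=1-x>0$. At the base point $(x,x)$ we have $D(z)\ge\epsilon z$ and, by \eqref{Tg}, $B(z)\ge T(z)+\epsilon z$ for $z\le h$. Lemma \ref{mann} with $p=0$ gives $T(h)=h$. Then $B(h)>h$, contrary to (B1). Thus $x=1$, and we let $\epsilon\to0$.
\end{proof}

Taking $x_0=y'$ in (a) gives
\begin{equation}\label{kauf}
F(x,y)\ge f(y')+\sigma(x-y').
\end{equation}
Since $f(1)>d$, it follows that if $F(x,y)\le d$ then $y'<1$ and $x\le1+d/s$.

We now come to the stopping argument. Let $0<p<1$ and $\lambda=2-p$. Call $(x,y)$ \emph{admissible} if
\begin{equation}\label{adm}
F(x,y)+\frac{1-p}p\,\sigma(x-y)\le\lambda g(x)\qquad\text{and}\qquad\sigma(x-y)\le p(x-y).
\end{equation}

\begin{prop}\label{stop}
{\rm(a)} There are an admissible point $(x,y)$ and $z\ge0$ with $F(x,y)+\lambda z=d$ and $g(x+z)=g(x)+z$. In particular,
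\begin{equation}\label{key}
d+\frac{1-p}p\,\sigma(x-y)\le\lambda g(x+z)\le\lambda u(x+z).
\end{equation}

{\rm(b)} If $\xi>0$ and $g'(\xi)<1$, then $(\xi,y)$ is admissible for some $y$.
\end{prop}

\begin{proof}
Call a point $\epsilon$-admissible if \eqref{adm} holds with $\epsilon x/p$ added to both right-hand sides. Such points form a closed set containing $(0,0)$. If $(x,y)$ is $\epsilon$-admissible, then \eqref{Tg} shows that
\begin{align}
D(h)\le pT(h)+\epsilon h\ &\Rightarrow\ (x+h,y)\text{ is $\epsilon$-admissible},\label{step1}\\
B(h)\le(1-p)T(h)+\epsilon h\ &\Rightarrow\ (x+h,y+h)\text{ is $\epsilon$-admissible}.\label{step2}
\end{align}
Indeed, in both cases the first left-hand side in \eqref{adm} increases by at most $\lambda T(h)+\epsilon h/p$. In \eqref{step1} $\sigma$ increases by at most $(p+\epsilon)h$, while in \eqref{step2} $x-y$ is unchanged. Either step increases $F$ by at most $(\lambda+\epsilon)h$.

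(a) Among the $\epsilon$-admissible points with $F\le d$, which form a compact set, take one with $x$ largest. Put $z=(d-F(x,y))/(\lambda+\epsilon)$. By maximality, the hypotheses of \eqref{step1} and \eqref{step2} both fail for all $0<h\le z$. Lemma \ref{mann} gives $T(z)=z$, so $g(x+z)=g(x)+z$. Let $\epsilon\to0$ along a sequence for which $(x,y,z)$ converges.

(b) Take an $\epsilon$-admissible point with $x\le\xi$ and $x$ largest. If $x<\xi$, the same argument shows that $g$ has slope $1$ on $[x,\xi]$, contrary to $g'(\xi)<1$. So $x=\xi$, and again we let $\epsilon\to0$.
\end{proof}

\section{Proofs of the projection results}\label{proofs}

Here we prove the upper bounds for $\dim=\ubd$. They are all deduced from Proposition \ref{reduce}, whose packing dimension version is proved in Section \ref{packing}.

\subsection{Reduction to the plane}

Reductions to the planar case were used for Hausdorff dimension in \cite{Cho}. The first half of the following proof is an estimate for unions of planes of the kind obtained by Oberlin \cite{Ob}.

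\begin{prop}\label{reduce}
Let $E\subset\R^n$, $0<r\le2$, $0<s<1$ and $0<d<\dim^rE$. Suppose that $W=\{V\in G(n,m):\dim\pi_VE<u\}$ satisfies $\hdd W>m(n-m-1)+s$. Then there is a branching pair with parameters $(r,d,s,u)$.
\end{prop}

\begin{proof}[Proof for $\ubd$]
We may take $E$ compact. The Borel set $\Xi=\{\xi\in\R^n:\ubd(\xi\cdot E)<u\}$ contains every $V\in W$. We first show that $\hdd\Xi>n-1+s$.

Choose $s<s_1<s_2<1$ with $\hdd W>m(n-m-1)+s_2$. After permuting coordinates, there is a compactly supported probability measure $\tau$ of finite $(m(n-m-1)+s_2)$-energy on the set of $(n-m)\times m$ matrices whose graphs belong to $W$. Thus $\int_{|\zeta|\le R}|\widehat\tau(\zeta)|^2d\zeta=O(R^{m-s_2})$. For $v\in[1,2]^m$, let $\tau_v$ be the image of $\tau$ under $A\mapsto Av$, so that $\widehat{\tau_v}(\omega)=\widehat\tau(\omega v^{\rm T})$.

For $R\ge1$, the set of $(v,\omega)$ with $R\le|\omega|\le2R$ and $\omega v^{\rm T}$ in a given unit ball has measure $O(R^{1-m})$. Indeed, once $v_1$ is fixed, $\omega$ lies in a unit ball, and then each other $v_i$ lies in an interval of length $O(1/R)$. As $\tau$ has compact support, $|\widehat\tau|^2$ is bounded by its convolution with a rapidly decreasing function. Hence
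$$\int_{[1,2]^m}\int_{R\le|\omega|\le2R}|\widehat{\tau_v}(\omega)|^2\,d\omega\,dv=O(R^{1-m}R^{m-s_2})=O(R^{1-s_2}).$$
Summing over dyadic $R$ shows that $\tau_v$ has finite $(n-m-1+s_1)$-energy for almost all $v$. It is carried by the section of $\Xi$ over $v$, so $\hdd\Xi\ge n-1+s_1$ by \cite[Theorem 7.7]{Mat}.

By the slicing theorem \cite[Theorem 10.10]{Mat}, in almost every direction a set of lines of positive measure meet $\Xi$ in dimension greater than $s$. So the set of pairs $(\xi_1,\xi_2)$ with $\hdd\{\theta:\xi_1-\theta\xi_2\in\Xi\}>s$ is not Lebesgue null. Put $\Lambda w=(\xi_1\cdot w,\xi_2\cdot w)$, so that $\pi_\theta\Lambda E=(\xi_1-\theta\xi_2)\cdot E$.

Integrating over $\Lambda$ in any fixed ball gives $\int\phi^r_\delta(\Lambda w)\,d\Lambda\le C\log(2/\delta)\phi^r_\delta(w)$ for $w\in E-E$, as $r\le2$. Apply this to minimising measures along a sequence $\delta_k\le2^{-k}$ that realises $\ubd^rE$. The Borel--Cantelli lemma shows that $\ubd^r\Lambda E>d$ for almost all $\Lambda$.

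Fix $\Lambda$ with both properties. A shear moves any unit interval of parameters $\theta$ to $[0,1)$, and a homothety then places the set in $[0,1)^2$. Neither map changes the profiles, so Proposition \ref{limit} applies.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}

\begin{proof}[Proof of Theorem \ref{A}]
The case $\lambda=1$ follows on letting $\lambda\searrow1$, so let $p=2-\lambda\in(0,1)$. Consider a branching pair with parameters $(r,d,s,u)$, where $\lambda u<d$. By Proposition \ref{reduce} and countable stability, it is enough to show that
\begin{equation}\label{goalA}
s\le p\qquad\text{and}\qquad\frac{1-p}p<d\Big(\frac1s-\frac1r\Big).
\end{equation}

Take $x,y,z$ from Proposition \ref{stop}(a) and $y'$ from Lemma \ref{local}(a), and let $\sigma_1=\sigma(x-y')\le\sigma(x-y)$. By \eqref{kauf} and (B4),
$$rz\le\lambda z=d-F(x,y)\le r(1-y')-\sigma_1.$$
Also $x-y'\le\sigma_1/s$, so $x+z\le1+\sigma_1(1/s-1/r)$. Now \eqref{key} and $\lambda u<d$ give
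$$\frac{1-p}p\,\sigma_1<d\Big(\frac1s-\frac1r\Big)\sigma_1.$$
Thus $\sigma_1>0$ and the second inequality in \eqref{goalA} holds. Moreover $x>y$, so the first follows from $s(x-y)\le\sigma(x-y)\le p(x-y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Consider a branching pair with parameters $(2,t,s,u)$, with $p$ as in \eqref{pq} and $\lambda=2-p$. We show that
\begin{equation}\label{goalB}
s\le p\qquad\text{and}\qquad\frac{1-p}p<\lambda u\,\frac{1-s}s.
\end{equation}
These give $s\le\kappa p/(1-p+\kappa p)$. The theorem then follows by continuity, on applying Proposition \ref{reduce} with $t$ slightly decreased and $u$ slightly increased.

Let $x_1=t/(\lambda u)=(1-t/2)/(1-u)>1$. Lemma \ref{local}(c) gives $g(1)>t/2$, so
$$g(x_1)-g(1)<ux_1-t/2=x_1-1.$$
Hence we can choose $\xi\in(1,x_1)$ with $g'(\xi)<1$ at which Lemma \ref{local}(b) holds. Note that
\begin{equation}\label{xi}
\lambda u\xi<t.
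\end{equation}
We claim that
\begin{equation}\label{env}
F(x,y)\ge t-\xi+y+\sigma(x-y)\qquad\text{if }x\ge\xi\text{ and }F(x,y)\le t.
\end{equation}
Here $y'<1<\xi$, so parts (a) and (b) of Lemma \ref{local}, with $x_0=\xi$, give $F(x,y)\ge f(\xi)-\xi+y'+\sigma(x-y')$. The claim follows because $f(\xi)>t$ and $y+\sigma(x-y)$ is non-decreasing in $y$.

Take $x,y,z$ from Proposition \ref{stop}(a) and put $a=x-y$. If $x\ge\xi$, then \eqref{env} gives $z\le\lambda z\le\xi-y-\sigma(a)$. If $x<\xi$, then $x+z\le\xi$, since $g$ has slope $1$ on $[x,x+z]$. In both cases
$$x+z\le\xi+a-\sigma(a)\le\xi+\frac{1-s}s\,\sigma(a).$$
By \eqref{key} and \eqref{xi},
$$\frac{1-p}p\,\sigma(a)<\lambda u\,\frac{1-s}s\,\sigma(a).$$
So $\sigma(a)>0$, and \eqref{goalB} follows as before.
\end{proof}

\subsection{Proof of necessity in Theorem \ref{C} part (ii)}\label{nec}

We need a version of (B3) which allows $\sigma$ to grow unevenly.

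\begin{lem}\label{uneven}
Suppose that $\sigma(a)>\sigma(b)$ for all $a>b$, and that $F(y+b,y)\ge C+y$ for $y_1\le y\le y_1+h$. Then
$$F(y_1+b+h,y_1)\ge C+y_1+\tfrac12\big(h+\sigma(b+h)-\sigma(b)\big).$$
\end{lem}

\begin{proof}
For $b\le a\le b+h$ let
$$\Phi(a)=\min\{F(y+a,y)-y:\ y_1\le y\le y_1+b+h-a\}.$$
This is non-decreasing, and $\Phi(b)\ge C$. We first show that if $0<\gamma<1$, $a+k\le b+h$ and $\sigma(a+z)-\sigma(a)\ge\gamma z$ for $0\le z\le k$, then
\begin{equation}\label{Phi}
\Phi(a+k)\ge\Phi(a)+\tfrac12(1+\gamma)k.
\end{equation}

Let $y$ attain $\Phi(a+k)$, and put $x=y+a$ and $\beta=(1-\gamma)/2$. At the base point $(x,y)$, let $z_0$ be the largest number in $[0,k]$ with $B(z_0)\le\beta z_0$. Write $\widetilde T,\widetilde B$ for the increments at $(x+z_0,y+z_0)$. By (B2), $B(z_0+z)\le B(z_0)+\widetilde B(z)$, so $\widetilde B(z)\ge\beta z$ for $z\le k-z_0$. If $z_0<k$, let $c$ be the infimum of $\widetilde T(z)/z$ over this range. Then (B3) gives $c\ge\chi(\gamma,c+\beta)$, whence $c\ge\beta+\gamma=1-\beta$. In every case, (B2) now gives
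\begin{align*}
F(x+k,y)&\ge F(x+z_0,y+z_0)+\widetilde T(k-z_0)-B(z_0)\\
&\ge\Phi(a)+y+z_0+(1-\beta)(k-z_0)-\beta z_0,
\end{align*}
which is \eqref{Phi}.

For $\epsilon>0$ and $i\ge1$, let $a_i$ be the largest minimiser of $\sigma(a)-i\epsilon a$ on $[b,b+h]$. The $a_i$ are non-decreasing and equal $b+h$ once $i\epsilon\ge1$. If $a_i<a_{i+1}$, then \eqref{Phi} applies on $[a_i,a_{i+1}]$ with $\gamma=i\epsilon$, while $\sigma(a_{i+1})-\sigma(a_i)\le(i+1)\epsilon(a_{i+1}-a_i)$. Summing,
$$\Phi(b+h)\ge C+\tfrac12\big(b+h-a_1+\sigma(b+h)-\sigma(a_1)-\epsilon h\big).$$
Since $\sigma(a_1)-\sigma(b)\le\epsilon h$, we have $a_1\to b$ as $\epsilon\to0$, and the lemma follows.
\end{proof}

Suppose that $S=p$. Theorem \ref{B} forces $\kappa=1$, so $u>\frac12$. Consider a branching pair with parameters $(2,t,s,u)$, and take $\xi$ as in the proof of Theorem \ref{B}. By Proposition \ref{stop}(b), some $(\xi,y_1)$ is admissible. Put $a=\xi-y_1$, $\sigma_1=\sigma(a)$ and $h=a-\sigma_1$. Let $b$ be the largest number with $\sigma(b)=\sigma_1$, so that $a\le b\le\sigma_1/s$.

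For $y_1\le y\le y_1+h$ we have $t-\xi+\sigma_1+y\le t$. So \eqref{env} shows that Lemma \ref{uneven} applies with $C=t-\xi+\sigma_1$. Writing $X=y_1+b+h=\xi+b-\sigma_1$ and using $\sigma(b+h)\ge s(b+h)$, we get
$$F(X,y_1)\ge t-\tfrac12\big((1-s)h+\sigma_1-sb\big).$$
In the other direction, (B2), admissibility and (B4) give
$$F(X,y_1)\le g(X)+F(\xi,y_1)-g(\xi)\le\lambda u\xi+u(b-\sigma_1)-\frac{1-p}p\,\sigma_1.$$
Combining these with \eqref{xi} and $h\le b-\sigma_1$,
$$\frac{1-p}p\,\sigma_1<\Big(u+\frac{1-s}2\Big)(b-\sigma_1)+\frac{\sigma_1-sb}2.$$
The right-hand side increases with $b$, since $u>\frac12$. Replacing $b$ by $\sigma_1/s$ yields
$$\frac{1-p}p<\Big(u+\frac{1-s}2\Big)\frac{1-s}s.$$
As $S=p$, Proposition \ref{reduce} supplies branching pairs whose parameters tend to $(2,t,p,u)$. In the limit $1\le u+(1-p)/2$, that is, $2u\ge1+p$.\hfill$\Box$

\section{Packing dimensions}\label{packing}

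To obtain the results of Section \ref{proofs} for packing dimension, we only need the corresponding case of Proposition \ref{reduce}. We use the localisation method of \cite{FH,Fa}.

\begin{proof}[Proof of Proposition \ref{reduce} for $\pkd$]
As $\pkd^rE>d$, \cite[Proposition 4.2]{Fa} gives a non-empty compact $E'\subset E$ such that $\pkd^r(E'\cap U)>d$ for every open $U$ meeting $E'$. Let $E_1,E_2,\ldots$ be the closures of the non-empty sets $E'\cap U$, with $U$ in a countable basis. Then $\ubd^rE_i>d$ for each $i$.

If $V\in W$, then $\pi_VE'$ is covered by countably many compact sets of upper box dimension less than $u$. By Baire's theorem, the inverse image of one of them contains some $E_i$. Thus
$$W\subset\bigcup_i\{V:\ubd\pi_VE_i<u\}.$$
One of the sets on the right has Hausdorff dimension greater than $m(n-m-1)+s$, and we apply the box dimension case to that $E_i$.
\end{proof}

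\section{Examples}\label{examples}

We now construct the sets which give the lower bounds in Theorem \ref{C}. The starting point is a small square lattice viewed in rational directions, as in \cite{KM,Orp}. We shift its rows so that the projections stay small when the directions branch again at finer scales.

Assume \eqref{range} and put
$$y_0=1-\frac t2,\qquad L=\frac t{2-p},\qquad A=\frac tq=\frac tu-y_0.$$
Then $t/2<L<t<A$ and, for all $v$,
\begin{equation}\label{line}
u(y_0+v)=L+u(v-L)=t-u(A-v).
\end{equation}
Let $M$ be a large power of $2$ and let $\delta=M^{-2/t}$, so that $M\delta=\delta^{y_0}$. For a function $\psi$ with $|\psi|\le1$, let
$$P=\{\delta(i+\psi(j),\,j):\ i,j=0,\ldots,M-1\}.$$
This is a set of $\delta^{-t}$ points in $B(0,3\delta^{y_0})$ which are $\delta$-separated.

\begin{lem}\label{iter}
Let $0<s<1$ and $0<c<A$. Suppose that for each large $M$ we have a function $\psi$, a random number $\theta$ taking finitely many values, and an event $G$ of probability $1-o(1)$, such that, uniformly for $0\le v\le A$:
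\begin{itemize}
\item[\rm(a)] on $G$, $\ N_{\delta^v}(\delta^{-y_0}\pi_\theta P)\le\delta^{-u(y_0+v)-o(1)}$;
\item[\rm(b)] $\mathbb P(G\text{ and }\theta\in J)\le\delta^{sv-o(1)}$ for intervals $J$ of length $\delta^v$;
\item[\rm(c)] on $G$, $\ |\theta-\xi_0|\le\delta^c$, where $\xi_0$ is uniformly distributed on $[0,1]$.
\end{itemize}
Then $S(t,u)\ge s$.
\end{lem}

\begin{proof}
Fix $0<s'<s$. Convolve the law of $\theta$, restricted to $G$, with the uniform distribution on $[0,\delta^A]$. This gives a measure $\nu_M$ with a step function density $\varphi_M$ and compact support $\Theta_M$. The bound in (a) holds for all $\theta\in\Theta_M$ and all $v\ge0$; for $v\ge A$ we just use $\#P=\delta^{-t}$. By (b), $\nu_M(J)\le\delta^{-o(1)}|J|^s$ for all intervals $J$. By (c), $\nu_M(J)\le|J|+4\delta^c$, and $\nu_M$ converges weakly to Lebesgue measure on $[0,1]$. Treating $|J|\ge\delta^c$ and $|J|<\delta^c$ separately,
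\begin{equation}\label{fr}
\nu_M(J)\le5|J|+o(1)|J|^{s'}.
\end{equation}

Let $\mu_0$ be Lebesgue measure on $[0,1]$. We choose $M_k$ inductively so that $\mu_k=\varphi_{M_k}\mu_{k-1}$ has mass greater than $\frac12$ and satisfies $\mu_k(J)\le(2-2^{-k})|J|^{s'}$ for all $J$. Any sufficiently large $M_k$ will do. Indeed, $\mu_{k-1}$ has a step function density, so \eqref{fr} deals with intervals shorter than a threshold depending only on $\mu_{k-1}$. For the other intervals we use that $(\varphi_M\mu_{k-1})(J)\to\mu_{k-1}(J)$ uniformly in $J$. A weak limit of the $\mu_k$ is supported by $\Theta=\bigcap_k\Theta_{M_k}$, so $\hdd\Theta\ge s'$.

We may also require that $\log(M_1\cdots M_{k-1})=o(\log M_k)$. Let $E$ be the compact set $P_1+P_2+\cdots$, where $P_k$ and $\delta_k$ correspond to $M_k$. If $\delta_{k+1}^{y_0}<\rho\le\delta_k^{y_0}$, then the sum of the sets before $P_k$ has $\rho^{-o(1)}$ points, and the sum of those after it has diameter $O(\rho)$. Therefore $N_\rho(\pi_\theta E)\le\rho^{-u-o(1)}$ for $\theta\in\Theta$, and
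$$N_\rho(E)\le\rho^{-o(1)}\min\{(\delta_k^{y_0}/\rho)^2,\ \delta_k^{-t}\}\le\rho^{-t-o(1)}.$$
Every non-empty relatively open subset of $E$ contains a translate of $P_k$ for all large $k$, and so has upper box dimension at least $t$. By Baire's theorem, $\pkd E=\ubd E=t$.

Finally, regard $E$ as a subset of $\R^2\times\{0\}\subset\R^n$. The profiles are unchanged, so $\dim^2E=t$. If $\theta\in\Theta$ and $(\theta,1,0,\ldots,0)\in V^\perp$, then $\pi_VE$ is a linear image of $\pi_\theta E$, so $\dim\pi_VE\le u$. In a standard chart for $V^\perp$, this vector is one row of a basis matrix, and each of the other $n-m-1$ rows has $m$ free entries. So these $V$ include a diffeomorphic copy of $\Theta\times\R^{m(n-m-1)}$, and $S\ge s'$.
\end{proof}

The first construction repeats rational approximation at a sequence of scales.

\begin{prop}\label{cascade}
$S(t,u)\ge pq$.
\end{prop}

\begin{proof}
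Let $\omega=1-L/t=(1-p)/(2-p)$, and put
$$\ell_k=\omega^kt,\qquad a_k=(1-\omega^k)A,\qquad\tau_k=\ell_k-2\ell_{k+1}=\omega^kpL=pq(a_{k+1}-a_k).$$
Let $Q_0=\delta^{-\tau_0/2}$ and $Q_k=\delta^{\ell_{k+1}-\ell_k}$ for $k\ge1$, so that $Q_0\cdots Q_k=M\delta^{\ell_{k+1}}$. Fix an integer $N\ge2$. Given $\alpha_1,\ldots,\alpha_{N-1}\in[0,1]$, let $I_0=[0,1]$ and $I_k=[\alpha_k,\alpha_k+1/M]$. Let $\xi_k$ be independent and uniformly distributed on $I_k$.

Starting from $H_{-1}=1$, use Dirichlet's theorem to choose successively, by a fixed rule, reduced fractions $j_k/h_k$ with
$$1\le h_k\le Q_k,\qquad|H_{k-1}\xi_k-j_k/h_k|\le1/(h_kQ_k),$$
and set $H_k=H_{k-1}h_k$ and $b_k=j_k/H_k$. Let $\eta=1/\log M$, and let $G$ be the event that $h_k\ge\eta Q_k$ for all $k<N$.

If the $\alpha_k$ are themselves independent and uniform, then $H_{k-1}\xi_k$ is uniform modulo $1$, so $h_k<\eta Q_k$ has probability at most $2\eta$. We may therefore fix the $\alpha_k$ so that $\mathbb P(G)\ge1-2N\eta$. Since $1/(Q_0\cdots Q_{k-1}Q_k^2)=\delta^{\tau_k}|I_k|$, on $G$ we have
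\begin{equation}\label{dir}
|\xi_k-b_k|\le\eta^{-N}\delta^{\tau_k}|I_k|.
\end{equation}
In particular $|\alpha_k-b_k|\le2/M$ for $k\ge1$. With $\{\cdot\}$ denoting fractional part, define
$$\psi(j)=\sum_{k=1}^{N-1}M\delta^{a_k}\{\alpha_kj\},\qquad\theta=b_0+\sum_{k=1}^{N-1}M\delta^{a_k}(\alpha_k-b_k).$$
As $a_1=A/(2-p)>t/2$, we have $|\psi|\le1$ for large $M$. Condition (c) of Lemma \ref{iter} follows from \eqref{dir}.

For (b), write $\theta=\theta_0+\cdots+\theta_{N-1}$ as above and work on $G$. Then $|\theta_k|\le2\delta^{a_k}$. The earlier summands determine $H_{k-1}$. Given them, the possible values of $\theta_k$ are $\delta^{a_k+\tau_k}$-separated, and by \eqref{dir} each has conditional probability at most $\delta^{\tau_k-o(1)}$.

Let $|J|=\delta^v$ with $a_k\le v\le a_{k+1}$ and $k<N$. Since $a_{i+1}>a_i+\tau_i$ for all $i$, the condition $\theta\in J$ determines $\theta_0,\ldots,\theta_{k-1}$ and leaves $O(1+\delta^{v-a_k-\tau_k})$ choices for $\theta_k$. Thus
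$$\mathbb P(G\text{ and }\theta\in J)\le\delta^{pqa_k+\min\{v-a_k,\tau_k\}-o(1)}\le\delta^{pqv-o(1)}.$$
For $a_N\le v\le A$ we use the bound at $v=a_N$. So (b) holds with $s=pq(1-\omega^N)$.

For (a), note that the points of $\delta^{-y_0}\pi_\theta P$ are
$$\frac{i-b_0j}M+\sum_{k=1}^{N-1}\delta^{a_k}\big(b_kj-\lfloor\alpha_kj\rfloor\big).$$
The initial term is bounded, takes $O(Mh_0)$ values, and determines $j$ modulo $h_0$. The $k$th bracket has absolute value at most $3$, and is determined modulo $1$ by $j$ modulo $H_k$. Hence the terms up to the $k$th jointly take $O(MH_k)=O(\delta^{\ell_{k+1}-t})$ values.

For $a_k\le v\le a_{k+1}$ the later terms are $O(\delta^v)$. We may either count the values of the $k$th term or cover its whole range, which gives
$$N_{\delta^v}(\delta^{-y_0}\pi_\theta P)=O\big(\delta^{\max\{\ell_k-(v-a_k),\,\ell_{k+1}\}-t}\big).$$
At $v=a_k+\omega^kL$, both expressions in the maximum equal $u(A-v)$, because $u(A-L)=t-L$ by \eqref{line}. Their slopes are $-1$ and $0$, so the maximum is at least $u(A-v)$ for all $v$. For $v\ge a_N$ there are $O(\delta^{\ell_N-t})$ points in all, and $\ell_N\ge u(A-a_N)$. By \eqref{line}, (a) holds. Apply Lemma \ref{iter} and let $N\to\infty$.
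\end{proof}

The second construction keeps the first rational approximation. It then uses periodic restrictions on binary digits, a familiar device in sum-product examples.

\begin{prop}\label{digits}
Let $0<\gamma<1$, $a\ge L$ and $h>0$, and put $s=pL/a$. Suppose that $s\le\gamma$, $sA\le\gamma h$ and
\begin{equation}\label{cond}
\tfrac12(1+\gamma)\min\{v-a,\ t/2+h\}\le u(v-L)\qquad(v\ge a).
\end{equation}
Then $S(t,u)\ge s$.
\end{prop}

\begin{proof}
Let $\beta=(1-\gamma)/2$ and $k=\lfloor(\log_2(1/\delta))^{1/2}\rfloor$. Define sets of positive integers
$$Y=\{l:\{l/k\}<\beta\},\qquad Z=\{l:\beta\le\{l/k\}<1-\beta\},$$
so that $Y+Z$ is disjoint from $Y$. Write $j/M=y+y^*$, where $y$ keeps the binary digits of $j/M$ in the positions of $Y$ and $y^*$ keeps the others. Take $\xi_0,b_0,h_0$ as in the previous proof, and let $G=\{h_0\ge Q_0/\log M\}$. Independently, let $\zeta\in[0,1]$ have independent fair binary digits in the positions of $Z\cap[1,h\log_2(1/\delta)]$, and zeros elsewhere. Set
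$$\psi(j)=M\delta^ay,\qquad\theta=b_0+\frac{\delta^a}{1+\zeta}.$$

Clearly $|\psi|\le1$ and condition (c) of Lemma \ref{iter} holds. The values of $b_0$ are $\delta^{pL}$-separated, $a>pL$, and $Z$ has density $\gamma+o(1)$. So for $|J|=\delta^v$,
$$\mathbb P(G\text{ and }\theta\in J)\le\delta^{\min\{v,pL\}+\gamma\min\{(v-a)_+,h\}-o(1)}.$$
The assumptions on $s$ now give (b).

The points of $\delta^{-y_0}\pi_\theta P$ are
$$\frac{i-b_0j}M+\delta^a\,\frac{\zeta y-y^*}{1+\zeta}.$$
The first term takes $O(MQ_0)=O(\delta^{-L})$ values. Also $\zeta y-y^*=\sum_{l\notin Y}e_l2^{-l}$ with integers $|e_l|\le l$, where only $l\le(t/2+h)\log_2(1/\delta)=O(k^2)$ occur. Each run of consecutive positions outside $Y$ contributes one of $O(k^22^{(1-\beta)k})$ values, and there are $O(k)$ runs. Hence, for $v'\ge0$, the numbers $\zeta y-y^*$ can be covered by $\delta^{-(1-\beta)\min\{v',t/2+h\}-o(1)}$ intervals of length $\delta^{v'}$.

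For $v\ge a$, take $v'=v-a$; then (a) follows from \eqref{cond} and \eqref{line}. For $v\le a$ the covering number is $O(\delta^{-\min\{v,L\}})$, which also suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(i) Let $U=\kappa p/(1-p+\kappa p)$. By Theorem \ref{B} and Proposition \ref{cascade}, $pq\le S\le U$. From \eqref{pq}, $q=u(2-p)/(1-p+u)$, so
$$\frac U{pq}\cdot\frac{1-pq}{1-U}=\kappa\,\frac{1+u(1-p)}{u(2-p)}=\frac\kappa{u(2-p)}+\kappa\,\frac{1-p}{2-p}\le K.$$
Both factors on the left are at least $1$, so each is at most $K$.

(ii) Necessity was shown in Section \ref{nec}. If $2u\ge1+p$, then Proposition \ref{digits} with $\gamma=p$, $a=L$ and $h=A$ gives $S\ge p$, while $S\le U\le p$.

(iii) As $u\searrow t/2$ we have $p\to0$, $p/(2u-t)\to4/(t(2-t))$ and $\kappa\to\min\{1,t\}$. By Theorem \ref{B}, it remains to show that $\liminf S/p\ge\min\{1,t\}$. For $t>1$ this follows from (ii). For $t\le1$, fix a small $\gamma>0$ and take
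$$h=\gamma,\qquad a=L+\Big(\frac{1+\gamma}{2u}-1\Big)\Big(\frac t2+\gamma\Big).$$
For $u$ close to $t/2$, we have $a\ge L$ and \eqref{cond} holds. The other hypotheses of Proposition \ref{digits} also hold, since $p\to0$ and $A$ stays bounded. Thus $S/p\ge L/a$. Letting $u\searrow t/2$ and then $\gamma\to0$ gives $L\to t/2$ and $a\to\frac12$, so $\liminf S/p\ge t$.
\end{proof}

\end{document}
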